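\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tri}{\vartriangleleft}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\go}{\mathsf{go}}
\newcommand{\stp}{\mathsf{stop}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\none}{\mathsf{none}}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}

\begin{document}

\begin{center}
{\bf ON THE UNDECIDABILITY OF ACHIEVEMENT GAMES\\ IN ONE DIMENSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
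\end{center}
\vskip 20pt

\centerline{\bf Abstract}

\noindent
In an achievement game, Maker and Breaker take turns claiming points of $\Z^d$, and Maker tries to own a copy of one of finitely many given finite shapes. We prove that no algorithm can determine the winner, even for $d=1$. The result holds in every dimension, whether copies are taken to be translates or congruent images. It follows that the two-player Domino game, which was known to be undecidable for $d\geq 2$, is also undecidable on $\Z$, already with two colors. The proof uses the theory of passable games that Selinger developed for Hex. We construct a passable game whose sums, laid out along a line, simulate a queue automaton.

\section{Introduction}

Achievement games are a generalization of tic-tac-toe that was popularized by Harary \cite{Gardner}. The board is the infinite grid $\Z^d$, whose points we call {\em cells}, and a finite list of finite {\em shapes} is announced in advance. Two players, Maker (she) and Breaker (he), take turns putting a stone on an empty cell. Maker wins as soon as her stones cover a copy of one of the shapes. Breaker has no shapes of his own, and he wins by holding her off forever. The rules are brief, but individual games can be very hard to solve. The case of the hexomino Snaky stood for decades before a winning strategy for Maker was announced in 2026 \cite{Snaky}.

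It is natural to ask whether some algorithm solves all such games. Hellouin de Menibus and Pallen \cite{HP} studied this question for a larger class, the {\em Domino games}. There, a move consists of giving an uncolored cell any color from a finite alphabet, and the first player tries to create one of finitely many colored patterns. They proved that the winner is undecidable when $d\geq 2$. Their proof rests on the undecidability of tiling the plane \cite{Berger}, and they left the case $d=1$ open.

There is good reason to expect that case to be easier. Tiling problems on a line are decidable, because only a bounded amount of information passes from the left of a given point to the right of it. For the same reason, a finite automaton can read a filled interval and say who has won.

In this paper, we show that the one-dimensional problem is nevertheless undecidable, even for achievement games. What the tiling analogy misses is that the players take turns. If each move in one part of the board must be answered in another part, then the two parts advance at the same rate, however far apart they are. This gives us a machine with two heads, and two heads are enough to compute.

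Our main tool is the combinatorial game theory of Hex, due to Selinger \cite{Selinger}. Its key idea is to give each region of a board a value, which is a {\em passable game} over a poset of local outcomes, and to recover the whole game as a sum of these values. Selinger uses this to analyze long Hex boards one column at a time. We go in the other direction: we first design the value of a column so that its sums compute, and then we turn that value into a board.

\subsection{Related Work}

The closest earlier result is the theorem of \cite{HP} mentioned above. Our result removes two resources from it: the second dimension, and the choice of colors. To our knowledge, achievement games were not known to be undecidable in any dimension. Achievement games with several target polyominoes were studied by Fisher and Sieben \cite{FS}. On finite hypergraphs, Maker--Breaker games are PSPACE-complete \cite{Schaefer}, even when the winning sets have four elements \cite{Galliot}. Larsson and W\"astlund \cite{LW} proved an undecidability result of a different kind, for impartial games with several heaps.

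From the theory of passable games, we use the theorems on sums in \cite{Selinger} and the realizability theorem of Demer, Selinger, and Wang \cite{DSW}. Our basic components are small variations of games found by Demer, who used them to show that two incomparable outcomes give rise to infinitely many values \cite[Sec.~10.2]{Selinger}. The race in Section~\ref{sec-race} is related to the copy-cat strategies of \cite[Sec.~8.4]{Selinger}.

We also borrow three classical ideas. Two one-way heads suffice for undecidability \cite{Rosenberg}. A condition checked by a finite automaton becomes local if the states of the automaton are written next to its input. Finally, Breaker can defend by pairing up cells \cite{HJ}.

\subsection{Contents}

In Section~\ref{sec-achievement}, we define the games and state the main theorem. In Section~\ref{sec-passable}, we recall what we need about passable games and introduce our components. In Section~\ref{sec-race}, we prove undecidability for periodic games on a strip. In Section~\ref{sec-shapes}, we convert these into achievement games, in which all cells look alike. Section~\ref{sec-applications} contains applications, and Section~\ref{sec-conclusion} lists some open problems.

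\section{Achievement Games}\label{sec-achievement}

\begin{definition}[Maker--Breaker game]
A {\em Maker--Breaker game} consists of a countable set of cells and a family $\EE$ of finite sets of cells, called {\em winning sets}. The players alternately claim empty cells, and Maker starts. She wins if at some finite stage she owns a winning set. Otherwise Breaker wins.
\end{definition}

An extra stone never harms its owner, so allowing passes does not change the winner. We allow them when convenient. The following lemma is standard; see \cite{Beck} for background.

\begin{lemma}[Compactness]\label{lem-compact}
Maker wins $\EE$ if and only if she wins some finite subfamily of $\EE$.
\end{lemma}

\begin{proof}
One direction is clear. For the other, enumerate the winning sets and let $\EE_k$ consist of the first $k$. Call a position {\em safe} if Breaker, moving second, wins from it in every $\EE_k$. Maker owns no winning set in a safe position, so it suffices to show that Breaker can restore safety after each of her moves.

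For each $k$, choose a reply $y_k$ that wins in $\EE_k$, and hence in $\EE_j$ for all $j\leq k$. If some reply occurs infinitely often, he makes it. Otherwise, for each $j$, some $y_k$ with $k\geq j$ lies outside all sets of $\EE_j$. Then passing wins in every $\EE_j$.
\end{proof}

\begin{definition}[Achievement game]
Let $\Gamma$ be a group of isometries of $\Z^d$ that contains all translations. Let $\FF$ be a finite family of finite subsets of $\Z^d$, called {\em shapes}. The {\em achievement game} of $\FF$ is the Maker--Breaker game on $\Z^d$ whose winning sets are the sets $\gamma S$ with $\gamma\in\Gamma$ and $S\in\FF$.
\end{definition}

\begin{example}
On $\Z$, Maker achieves the shape $\{0,1\}$ in two moves. She cannot achieve $\{0,1,2\}$, because Breaker can take one cell from each pair $\{2n,2n+1\}$.
\end{example}

Shapes are not required to be connected. We write ``r.e.''\ for recursively enumerable, and all reductions are many-one reductions.

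\begin{theorem}[Main theorem]\label{thm-main}
Fix $d\geq 1$ and a group $\Gamma$ of isometries of $\Z^d$ containing all translations. The set of families $\FF$ for which Maker wins the achievement game is r.e.-complete. In particular, it is undecidable whether Maker can claim a translate of one of finitely many given finite sets of integers.
\end{theorem}

The proof passes through a less symmetric kind of game.

\begin{definition}[Strip game]
A {\em strip game} of height $r$ is a Maker--Breaker game on $\Z\times\{0,\ldots,r-1\}$ whose winning sets are all horizontal translates of certain given subsets of $\{0,1\}\times\{0,\ldots,r-1\}$. The cells with first coordinate $n$ form {\em column} $n$.
\end{definition}

\section{Passable Games}\label{sec-passable}

\subsection{Background}

The definitions in this subsection are from \cite{Selinger}. All games in this section are finite, and all posets are finite and have a top element $\top$ and a bottom element $\bot$.

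A {\em game over} a poset $A$ is either an {\em atom} $a\in A$, which has no options, or a {\em composite} game $\{L\mid R\}$. Here $L$ and $R$ are non-empty sets of games, the left and right {\em options}. Typical options of $G$ are written $G^L$ and $G^R$. Two relations are defined recursively:
\begin{itemize}
\item $G\leq H$ means that $G^L\tri H$ for all $G^L$, that $G\tri H^R$ for all $H^R$, and that $G\tri H$ in case $G$ or $H$ is an atom.
\item $G\tri H$ means that $G^R\leq H$ for some $G^R$, or $G\leq H^L$ for some $H^L$, or $G$ and $H$ are atoms and $G\leq H$ in $A$.
\end{itemize}
The relation $\leq$ is a preorder, and $G,H$ are {\em equivalent} if $G\leq H\leq G$. A game $G$ is {\em passable} if $G\tri G$ and all of its options are passable.

If $G$ is a game over $A$ and $H$ is a game over $B$, their {\em sum} $G+H$ is the game over $A\times B$ in which a move is a move in one component. Its atoms are pairs of atoms. For a monotone map $f:A\to B$, the game $f(G)$ is obtained by applying $f$ to every atom in $G$. A game over $\Bool=\{\bot<\top\}$ is played by Left and Right, who alternately move to one of their options until an atom is reached. Left wins if that atom is $\top$.

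\begin{proposition}[{\cite[Secs.~8.1, 8.3, and 9.1]{Selinger}}]\label{prop-facts}
\leavevmode
\begin{enumerate}
\item[(a)] Sums and monotone images of passable games are passable. On passable games, both operations respect equivalence.
\item[(b)] Equivalent passable games over $\Bool$ have the same winner, for either choice of starting player.
\item[(c)] A player who wins a passable game over $\Bool$ moving second also wins it moving first.
\end{enumerate}
\end{proposition}

A {\em monotone set coloring game} over $A$ is a finite set $X$ of cells together with a monotone map $\pi$ from the subsets of $X$ to $A$. The players claim cells until none is empty, and the resulting atom is $\pi(U)$, where $U$ is the set of Left's cells. Every such game is passable.

\begin{theorem}[Demer, Selinger, and Wang \cite{DSW}]\label{thm-dsw}
Every finite passable game over $A$ is equivalent to a monotone set coloring game over $A$.
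\end{theorem}

Equivalence of finite games is decidable, so such a set coloring game can be found by exhaustive search. We also need the following consequence of Proposition~\ref{prop-facts}.

\begin{lemma}[Passing]\label{lem-passing}
Let $K$ be a passable game over $\Bool$. A player who can win $K$ when allowed to pass, against an opponent who is not, can also win $K$ without passing.
\end{lemma}

\begin{proof}
Suppose the player is Right; the other case is dual. We use induction on $K$, the atomic case being trivial. If Right moves second, apply the induction hypothesis to each $K^L$. If he moves first and his winning move is to some $K^R$, apply it to $K^R$. If his winning move is a pass, then he wins $K$ moving second, and by the first case he can do so without passing. Proposition~\ref{prop-facts}(c) now applies.
\end{proof}

\subsection{Sites}

We need components in which one player chooses a symbol, while the opponent can only impose a default.

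\begin{definition}[Site]
Let $S$ be a finite set with a distinguished element $s_0$, the {\em default}. Let $S^+$ be the poset obtained by adding $\top$ and $\bot$ to the antichain $S$. The {\em sites} over $S$ are the following games over $S^+$:
\[
\Ls(S)=\{S\mid s_0\},\qquad \Rs_0(S)=s_0,\qquad \Rs_{k+1}(S)=\{\Rs_k(S)\mid S\}.
\]
\end{definition}

In $\Ls(S)$, Left can write any symbol and Right can write only the default. In $\Rs_k(S)$ with $k\geq 1$, Right can write any symbol, and Left needs $k$ moves to impose the default. The games $\Rs_k(\{a,b\})$ are the opposites of Demer's games.

\begin{lemma}\label{lem-sites}
All sites are passable.
\end{lemma}

\begin{proof}
Since $s_0$ is a left option of $\Ls(S)$, we have $s_0\tri\Ls(S)$. The only right option of $\Ls(S)$ is $s_0$, and $s_0\tri s_0$. Hence $s_0\leq\Ls(S)$, which gives $\Ls(S)\tri\Ls(S)$. The case of $\Rs_1$ is dual.

Let $k\geq 1$ and assume that $\Rs_k$ is passable. The only left option of $\Rs_{k+1}$ is $\Rs_k$, and $\Rs_k\tri\Rs_k$. Each right option $s$ of $\Rs_k$ is also a right option of $\Rs_{k+1}$, so $\Rs_{k+1}\tri s$. Therefore $\Rs_{k+1}\leq\Rs_k$, which gives $\Rs_{k+1}\tri\Rs_{k+1}$.
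\end{proof}

The symbols of a site are pairwise incomparable. Thus monotonicity places no restriction on how the winner of a sum of sites depends on the symbols written. This is what makes sites easy to program with.

\section{A Race That Computes}\label{sec-race}

The purpose of this section is to prove the following theorem.

\begin{theorem}\label{thm-strip}
It is r.e.-hard to decide whether Maker wins a given strip game.
\end{theorem}

\subsection{An Undecidable Recurrence}

Let $\Sigma$ be a finite alphabet with a function $\varphi:\Sigma\times\Sigma\to\Sigma$, a {\em start letter} $s$ that is not in the image of $\varphi$, and a set $H\subseteq\Sigma$ of {\em halting letters}. Define
\begin{equation}\label{eq-rec}
u_0=s,\qquad u_t=\varphi(u_{t-1},u_{\half{t}})\quad\text{for $t\geq 1$}.
\end{equation}
We say that the recurrence {\em halts} if $u_t\in H$ for some $t$.

\begin{lemma}\label{lem-rec}
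It is r.e.-hard to decide whether the recurrence \eqref{eq-rec} halts.
\end{lemma}

\begin{proof}
Consider finite automata with a queue that initially holds one symbol. In each step, the automaton removes the first symbol. Depending on this symbol and its state, it enters a new state and appends at most two symbols.

It is well-known that such automata simulate Turing machines, so that reaching a given state is r.e.-hard. To obtain this particular format, simulate the Turing machine by a one-way cellular automaton \cite{AC}, in which the configuration $c_1\cdots c_n$ is followed by $g(0,c_1)g(c_1,c_2)\cdots g(c_n,0)$. Keep the configuration in the queue, followed by a separator, and remember the last symbol removed. Removing some $c_i$ then appends one symbol, and removing the separator appends two.

Add a padding symbol $\varepsilon$, and pad every appended word to length exactly two. When the automaton removes $\varepsilon$, it keeps its state and appends $\varepsilon\varepsilon$. This does not change which states are reached. Let $z_1,z_2,\ldots$ be the symbols in the order in which they enter the queue, and put $z_0=\varepsilon$. Then step $t\geq 1$ removes $z_t$ and appends $z_{2t}z_{2t+1}$. Let $q_t$ be the state after $t$ steps, and set
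\[
u_t=(t\bmod 2,\ q_t,\ z_{2t},\ z_{2t+1}).
\]
From $u_{t-1}$ we can read off $q_{t-1}$ and the parity of $t$. Given that parity, we can read off $z_t$ from $u_{\half{t}}$. These data determine $u_t$, which defines $\varphi$. Let $H$ consist of the letters that contain the given state. Finally, replace $u_0$ by a fresh copy of itself, so that it is not in the image of $\varphi$.
\end{proof}

We fix $\Sigma$, $\varphi$, $s$, and $H$ for the rest of this section.

\subsection{Runs and Summaries}

Consider a finite row of columns. Each column holds a {\em letter} $x\in\Sigma\cup\{\square\}$, where $\square$ is a new blank symbol, and an ordered pair $y=(y^0,y^1)$ of {\em flags}, each of which is $\go$ or $\stp$.

\begin{definition}[Run]\label{def-run}
A {\em run} is a maximal interval of columns whose letters $v_0,\ldots,v_t$ satisfy $v_0=s$ and $v_1,\ldots,v_t\in\Sigma\setminus\{s\}$. We number its flags $0,\ldots,2t+1$ from left to right, so that flag $j$ is in the column of $v_{\half{j}}$. The run is {\em successful} if at least one of the following holds:
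\begin{enumerate}
\item We have $v_i\in H$ for some $i<t$.
\item Some flag is $\stp$, the first such flag $j$ satisfies $j\equiv t\pmod 2$, and either $t=0$ or $v_t=\varphi(v_{t-1},v_{\half{j}})$.
\end{enumerate}
\end{definition}

Left will write the letters and try to make a run successful. Right will try to prevent this by setting flags to $\go$. The following example shows how this keeps them in step.

\begin{example}
Suppose Left has just written $u_4$, and Right has so far set four flags. Dots denote flags that have not been set.
\[
\begin{array}{|c|c|c|c|c|}
\hline
u_0&u_1&u_2&u_3&u_4\\\hline
\go\ \ \go&\go\ \ \go&\ \cdot\quad\cdot\ &\ \cdot\quad\cdot\ &\ \cdot\quad\cdot\ \\\hline
\end{array}
\]
Left threatens to set flag $4$ to $\stp$, which succeeds because $u_4=\varphi(u_3,u_2)$. So Right sets that flag to $\go$. The parity is now wrong for Left, and she must write another letter before Right ends the run with a blank. Had she written anything but $u_4$, there would have been no threat, and Right could have ended the run at once.
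\end{example}

Success involves two columns that may be far apart, but it can be checked by a finite automaton. We call the states of this automaton summaries.

\begin{definition}[Summary]
The {\em summary} of a column outside all runs is $\idle$. For a column in a run, let $v_0,\ldots,v_t$ be the letters of the run up to and including that column. Its summary is the tuple $(e,v',v,b,w)$, where:
\begin{itemize}
\item $e=t\bmod 2$, $v=v_t$, and $v'=v_{t-1}$, with $v'=\square$ if $t=0$;
\item $b$ is true if and only if $v_i\in H$ for some $i<t$;
\item $w=(j\bmod 2,v_{\half{j}})$ if $j$ is the first of the flags $0,\ldots,2t+1$ that is $\stp$, and $w=\none$ if there is no such flag.
\end{itemize}
Let $C$ be the finite set consisting of $\idle$ and all tuples of this format. A tuple is {\em accepting} if $b$ is true, or if $w=(e,a)$ for a letter $a$ such that $v'=\square$ or $v=\varphi(v',a)$.
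\end{definition}

A run is successful if and only if the summary of its last column is accepting. Moreover, if a column holds $x$ and $y$ and its left neighbor has summary $c$, then its own summary is a function $\theta(c,x,y)$ of these data. Explicitly, let $w(x,y)=(i,x)$ for the least $i$ with $y^i=\stp$, and let $w(x,y)=\none$ if both flags are $\go$. Then:
\begin{itemize}
\item $\theta(c,s,y)=(0,\square,s,\text{false},w(s,y))$, regardless of $c$.
\item $\theta(c,x,y)=\idle$ if $x=\square$, or if $x\neq s$ and $c=\idle$.
\item Otherwise, $\theta((e,v',v,b,w),x,y)=(1-e,v,x,b',w')$. Here $b'$ is true if and only if $b$ is true or $v\in H$. Also, $w'=w$ if $w\neq\none$, and $w'=w(x,y)$ if $w=\none$.
\end{itemize}

\subsection{The Column Game}

To make the winning condition local, we ask Right to write down the summaries himself.

\begin{definition}[Column game]
The {\em column game} is the sum
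\[
G=\Ls(\Sigma\cup\{\square\})+\Rs_1(\{\go,\stp\})+\Rs_1(\{\go,\stp\})+\Rs_3(C),
\]
where the defaults are $\square$, $\stp$, $\stp$, and $\idle$. Its components are called the {\em letter site}, the two {\em flag sites}, and the {\em certificate site}. It is a game over the product $A$ of the four posets involved.
\end{definition}

By Lemma~\ref{lem-sites} and Proposition~\ref{prop-facts}(a), $G$ is passable. Its play always ends in an atom $(x,y,c)$ with no coordinate equal to $\top$ or $\bot$. We call such elements of $A$ {\em proper}. An ordered pair of proper atoms $(x',y',c')$, $(x,y,c)$ is a {\em violation} if
\begin{enumerate}
\item[(V1)] $c\neq\theta(c',x,y)$, or
\item[(V2)] $c'$ is accepting and $x\in\{\square,s\}$.
\end{enumerate}
Let $W\subseteq A\times A$ be the upward closure of the set of violations. The proper atoms form an antichain, so a pair of proper atoms is in $W$ only if it is a violation. Define the monotone map $f_N:A^{N+1}\to\Bool$ by letting $f_N(a_0,\ldots,a_N)=\top$ if and only if $(a_{n-1},a_n)\in W$ for some $1\leq n\leq N$. Let
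\[
G_N=f_N(G+\cdots+G),
\]
with $N+1$ summands, which we call columns $0,\ldots,N$. Thus, Left wins $G_N$ when some two adjacent columns end in a violation.

The use of $\Rs_3$ for the certificate site is important. Left can force Right to commit to a summary, but he can ignore her first move in that site. He will use this free move to end the race, after which he knows what to write.

\subsection{The Two Strategies}

By Lemma~\ref{lem-passing}, the player whose strategy we describe may pass.

\begin{lemma}\label{lem-left}
If the recurrence halts, then Left, moving first, wins $G_N$ for some $N$.
\end{lemma}

\begin{proof}
Suppose $u_T\in H$, and let $N=T+3$. Left builds a run that starts in column $1$. She begins by writing $u_0$ there. Suppose she has just written $u_t$ in column $t+1$, where $t\leq T$.
\begin{itemize}
\item If Right replies by setting flag $t$ of the run to $\go$, she writes $u_{t+1}$ in column $t+2$.
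\item Otherwise, she sets flag $t$ to $\stp$, unless he has just done so. From then on she passes.
\end{itemize}
She also passes forever once she has written $u_{T+1}$. All of her moves are available, because Right's earlier moves were in the flags $0,\ldots,t-1$.

Right can write only $\square$ in letter sites. So the final position has a run $u_0,\ldots,u_t$ in columns $1,\ldots,t+1$, followed by a blank in column $t+2\leq N$. If $t=T+1$, the run satisfies the first condition of Definition~\ref{def-run}. Otherwise its first $\stp$ flag is $j=t$, and it satisfies the second condition by \eqref{eq-rec}.

If (V1) occurs anywhere, Left has won. If not, then since column $1$ holds $s$, the certificates in columns $1,\ldots,t+1$ are the true summaries. The last of these is accepting, so (V2) occurs at columns $t+1$ and $t+2$.
\end{proof}

The other direction takes more care, since Left may start many runs and may play out of order.

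\begin{lemma}\label{lem-right}
If the recurrence does not halt, then Right, moving second, wins $G_N$ for every $N$.
\end{lemma}

\begin{proof}
A site is {\em empty} if nobody has moved in it. We define runs in unfinished positions as before, using only the letters already written. A run is {\em open} if it is followed by a column with an empty letter site, and {\em closed} otherwise. A column is {\em settled} if its letter site is not empty and it is not in an open run. We compute the summary of a settled column by reading all empty flags as $\stp$.

Right maintains the following conditions at the end of each of his turns. They hold initially.
\begin{enumerate}
\item[(a)] If the letter site of a column is empty, then all of its sites are empty, and the next column does not hold a letter from $\Sigma\setminus\{s\}$.
\item[(b)] Every run is of one of two kinds. An {\em honest} run has letters $u_0,\ldots,u_t$, and its $\go$ flags are exactly $0,\ldots,t$. A {\em dishonest} run has letters $u_0,\ldots,u_{t-1},x$ with $t\geq 1$ and $x\neq u_t$, and its $\go$ flags are exactly $0,\ldots,t-1$.
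\item[(c)] Every open run is honest. Its remaining flag sites and all of its certificate sites are empty.
\item[(d)] Every certificate site is in position $\Rs_3$ or $\Rs_2$, or else its column is settled and it holds the summary of that column.
\end{enumerate}
Right will never set a flag in a column that was settled at the end of an earlier turn. We first note that such a column stays settled and keeps its summary. If it is in a closed run, then the letters of that run are fixed, and Left can set its flags only to $\stp$. If it holds $\square$, its summary is always $\idle$. In the remaining case, it lies in a maximal block of letters from $\Sigma\setminus\{s\}$ that is not preceded by $s$. By (a), this block is preceded by $\square$ or by the end of the board, so it never becomes part of a run.

Now suppose Left writes a letter $x$ in column $n$. By (a), the other sites of this column are empty, and no run can extend from column $n$ into column $n+1$.
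\begin{itemize}
\item Case 1: $x=s$, or an open run $u_0,\ldots,u_{t-1}$ ended in column $n-1$ and $x=u_t$. Put $t=0$ if $x=s$. Column $n$ now ends a run $u_0,\ldots,u_t$, whose flag $t$ is empty by (a) and (c). Right sets it to $\go$, which makes the run honest.
\item Case 2: An open run $u_0,\ldots,u_{t-1}$ ended in column $n-1$, and $x\notin\{\square,s,u_t\}$. The extended run is dishonest. If it is open, Right closes it by writing $\square$ in column $n+1$. Otherwise he passes.
\item Case 3: No open run ended in column $n-1$, and $x\notin\{\square,s\}$. Then column $n$ is not in a run. If column $n-1$ exists and its letter site is empty, Right writes $\square$ there. Otherwise he passes.
\item Case 4: $x=\square$. Right passes.
\end{itemize}
Next, suppose Left moves in a flag site or the certificate site of column $n$.
\begin{itemize}
\item Case 5: The letter site of column $n$ is empty. Right writes $\square$ there.
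\item Case 6: Column $n$ is in an open run. Right closes the run by writing $\square$ after it.
\item Case 7: Column $n$ is settled. If Left has moved its certificate site to $\Rs_1$, Right writes the summary of the column there. Otherwise he passes.
\end{itemize}

We check that the conditions are preserved. For (a), a move in a column with an empty letter site is answered in Case~5. A letter from $\Sigma\setminus\{s\}$ to the right of an empty letter site is answered in Case~3. For (b) and (c), runs are created or extended only in Cases~1 and~2, and no flag is set to $\go$ except in Case~1. Writing $\square$ or $s$ can close another run, but it does not change the kind of that run. A run in which Left touches a flag or a certificate is closed in Case~6. For (d), the certificate site was empty before Left's move in Cases~5 and~6, so it is now $\Rs_3$ or $\Rs_2$. Case~7 handles her second move in it.

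At the end of the game, all columns are settled. By (d), every certificate is the true summary, so (V1) does not occur. To exclude (V2), we must show that no run is successful. By (b), every letter of a run other than the last is some $u_i$, and is therefore not in $H$. In an honest run, the first $\stp$ flag is $t+1$, which has the wrong parity. In a dishonest run it is $t$, and the last letter differs from $u_t=\varphi(u_{t-1},u_{\half{t}})$. So Right wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-strip}]
By Theorem~\ref{thm-dsw}, we can compute a monotone set coloring game $(X,\pi)$ that is equivalent to $G$. Consider the strip game on $\Z\times X$ with winning sets
\[
(\{n-1\}\times U)\cup(\{n\}\times U'),\qquad\text{where $n\in\Z$ and $(\pi(U),\pi(U'))\in W$.}
\]
Let $\EE_N$ be the subfamily given by $1\leq n\leq N$. Since $\pi$ is monotone and $W$ is upward closed, the Maker--Breaker game $\EE_N$ on columns $0,\ldots,N$ is the image under $f_N$ of the sum of $N+1$ copies of $(X,\pi)$, with Maker as Left. By Proposition~\ref{prop-facts}, it has the same winner as $G_N$.

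Every finite family of winning sets is contained in a translate of some $\EE_N$. By Lemma~\ref{lem-compact}, Maker therefore wins the strip game if and only if Left, moving first, wins some $G_N$. By Lemmas~\ref{lem-left} and~\ref{lem-right}, this happens if and only if the recurrence halts. Now apply Lemma~\ref{lem-rec}.
\end{proof}

\section{From Strips to Shapes}\label{sec-shapes}

In a strip game, different rows have different roles. We can list the columns one after another along a line, but we cannot simply take the winning sets as shapes. Their translates would form many overlapping copies of the strip game, and Maker could play in all of them at once.

Our solution is to add cells on which Breaker must follow a periodic pairing. He is free to choose the alignment of this pairing. Maker can discover his choice and record it with her stones, and a copy of the strip game will count only if it is aligned with that record. Throughout this section, we fix $d$ and $\Gamma$ as in Theorem~\ref{thm-main}, and we measure distances in the maximum norm.

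\begin{theorem}\label{thm-shapes}
From a strip game $\EE$, one can compute a finite family $\FF$ of finite subsets of $\Z^d$ such that Maker wins the achievement game of $\FF$ if and only if she wins $\EE$.
\end{theorem}

\subsection{An Asymmetric Pairing}

By adding an unused row, we may assume that the height $r$ of $\EE$ is odd. Let $p=3r+4$, which is also odd, and let $\Lambda=p\Z^d$. Every element of $\Gamma$ has the form $x\mapsto Ox+t$, where $O$ is a signed permutation matrix. Hence $\Lambda$, regarded as a group of translations, is a normal subgroup of $\Gamma$ of some finite index $m>1$.

A cell $x$ is a {\em strip cell} if $x_1\bmod p\in\{0,\ldots,r-1\}$, and a {\em paired cell} otherwise. For each $z\in\Z^{d-1}$, the map $(n,i)\mapsto(pn+i,z)$ places a copy of $\EE$ on the strip cells of one line. Let $\EE^*$ be the union of these disjoint copies. It is invariant under $\Lambda$.

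Let $B$ be the set of all $a\in\{0,\ldots,p-1\}^d$ with $a_1\in\{r,r+2,\ldots,p-2\}$, so that $|B|=(r+2)p^{d-1}$. Write $e_1$ for the first unit vector. For each $a\in B$, choose a vector $v_a\in e_1+\Lambda$ whose coordinates are positive and distinct, in such a way that the vectors $v_a$ all have different lengths. Then
\[
P=\bigl\{\{a+\lambda,\ a+v_a+\lambda\} : a\in B,\ \lambda\in\Lambda\bigr\}
\]
is a $\Lambda$-invariant partition of the paired cells into pairs. We call the two cells of a pair {\em partners}. The image $\gamma P$ depends only on the coset $\gamma\Lambda$, and it is again $\Lambda$-invariant.

\begin{lemma}\label{lem-asym}
For every $\gamma\in\Gamma\setminus\Lambda$, some pair of $\gamma P$ consists of two paired cells that are not partners in $P$.
\end{lemma}

\begin{proof}
Write $\gamma x=Ox+t$. The cells of the pairs $\gamma\{a,a+v_a\}$, for $a\in B$, lie in distinct residue classes modulo $\Lambda$. Only $rp^{d-1}$ classes consist of strip cells. So at least two of these pairs, say those for $a$ and $a'$, consist of paired cells. Suppose that both belong to $P$.

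Since $\gamma$ preserves length, $\gamma\{a,a+v_a\}$ is a $\Lambda$-translate of $\{a,a+v_a\}$. Thus $Ov_a=\pm v_a$, which forces $O=\pm I$ by the choice of $v_a$. If $O=I$, then $t\in\Lambda$, contrary to assumption. If $O=-I$, then $t\equiv 2a+e_1$ modulo $\Lambda$, and likewise $t\equiv 2a'+e_1$. Since $p$ is odd, this gives $a=a'$, a contradiction.
\end{proof}

\begin{definition}[Marker, fork]
A set of cells {\em excludes} the coset $\gamma\Lambda$ if it contains a pair of $\gamma P$. A {\em marker} is a finite set that excludes every coset other than $\Lambda$; it may or may not exclude $\Lambda$. A {\em fork} for two distinct cosets $\gamma\Lambda$ and $\gamma'\Lambda$ is a triple of cells $x,y,y'$ with $y\neq y'$, $\{x,y\}\in\gamma P$, and $\{x,y'\}\in\gamma'P$.
\end{definition}

Both notions are preserved by translations in $\Lambda$.

\begin{lemma}\label{lem-marker}
\leavevmode
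\begin{enumerate}
\item[(a)] Any two distinct cosets have a fork.
\item[(b)] There is a marker $M$ that consists of paired cells and contains no pair of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem-asym} to $\gamma^{-1}\gamma'$ to get a pair $\{x,y'\}\in\gamma^{-1}\gamma'P$. Let $y$ be the partner of $x$ in $P$, so that $y\neq y'$. Then $\gamma x,\gamma y,\gamma y'$ is a fork.

For (b), take the pair given by Lemma~\ref{lem-asym} for each coset other than $\Lambda$. Translate these pairs by elements of $\Lambda$ so that no pair of $P$ meets two of them, and let $M$ be their union.
\end{proof}

\subsection{The Shapes}

Let $M^+$ consist of the cells of $M$ and their partners. Let $Z$ be a finite set that contains $4m$ pairwise disjoint forks for every two distinct cosets. Choose a positive multiple $\rho$ of $p$ such that all cells of $M^+$ and $Z$ are at distance less than $\rho$ from the origin. Put $D=10m\rho$.

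\begin{definition}[Target]
A {\em target} is a marker of diameter at most $D$ that contains a pair of $P$ or a member of $\EE^*$. Let $\FF$ be the family of all targets that meet $\{0,\ldots,p-1\}^d$.
\end{definition}

The family $\FF$ is finite, and every step of its construction is effective. Each target is a $\Lambda$-translate of a member of $\FF$, and is therefore a winning set of the achievement game.

\begin{lemma}\label{lem-breaker}
If Breaker wins $\EE$, then he wins the achievement game of $\FF$.
\end{lemma}

\begin{proof}
Breaker answers a move on a paired cell by taking its partner. He answers a move on a strip cell by following his winning strategy in the corresponding copy of $\EE$. Then Maker never owns a pair of $P$ or a member of $\EE^*$.

It remains to see that every set $\gamma S$ with $S\in\FF$ contains one of these. If $\gamma\in\Lambda$, this holds because $P$ and $\EE^*$ are $\Lambda$-invariant. If $\gamma\notin\Lambda$, then the marker $S$ contains a pair of $\gamma^{-1}P$, so $\gamma S$ contains a pair of $P$.
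\end{proof}

\begin{lemma}\label{lem-maker}
If Maker wins $\EE$, then she wins the achievement game of $\FF$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-compact}, there is some $N$ such that Maker can win $\EE$ within any $N+1$ consecutive empty columns. Her strategy has three phases.

{\em Phase 1: Finding the alignment.} As long as there are two cosets that her stones do not exclude, she chooses an empty fork $x,y,y'$ for them in $Z$. She takes $x$, and on her next turn she takes $y$ or $y'$. This excludes one of the two cosets. She does this at most $m-1$ times, so there are always fewer than $4m$ stones on the board, and an empty fork is always available.

Let $S_0\subseteq Z$ be her set of stones at the end of this phase. Its diameter is less than $2\rho$. If it excludes all cosets, it is a target and she has won. Otherwise, exactly one coset $\gamma\Lambda$ is not excluded. The game is invariant under $\Gamma$, so we may apply $\gamma^{-1}$ to the whole position and assume that $S_0$ is a marker. After a further translation in $\Lambda$, we may also assume that $S_0$ lies within distance $3\rho$ of the origin. It is Maker's turn.

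{\em Phase 2: Extending the alignment.} For $j\geq 0$, let $M_j=M+2\rho je_1$ and $M_j^+=M^++2\rho je_1$. Each $M_j$ is a marker, and the sets $M_j^+$ are pairwise disjoint. Call $j$ {\em clean} if $M_j^+$ contains no stone at the end of Phase~1. Among any $4m$ consecutive indices, at least one is clean.

Maker visits the clean indices in increasing order. At index $j$, she takes the cells of $M_j$ one at a time. We claim that Breaker must answer each of these moves by taking the partner. Let $K$ be the last marker she has completed. This is $S_0$ at the first clean index, where $j<4m$, and otherwise it is some $M_{j'}$ with $0<j-j'\leq 4m$. In both cases, $K\cup M_j^+$ has diameter at most $8m\rho+2\rho\leq D$. So $K$ together with any pair of $P$ inside $M_j^+$ is a target, which proves the claim.

Since $M_j$ contains no pair of $P$, these replies never obstruct her. They also leave the later sets $M_j^+$ untouched. Thus, unless Breaker loses at once, she can continue for as long as she likes. No stone is placed on a strip cell in this phase, and she keeps the move.

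{\em Phase 3: Playing the strip game.} Consider the copy of $\EE$ on the first coordinate axis. Choose $n_0\geq 0$ such that its columns $n_0,\ldots,n_0+N$ are empty at the end of Phase~1. Maker continues Phase~2 until she owns $M_j$ for all clean $j\leq p(n_0+N)/(2\rho)+4m$. She then plays her winning strategy in these columns, treating Breaker's moves elsewhere as passes.

She eventually owns some $E\in\EE^*$ that lies in two columns $n$ and $n+1$, where $n_0\leq n\leq n_0+N$. There is a clean $j$ with $pn\leq 2\rho j<pn+8m\rho$, and she owns $M_j$. The set $E\cup M_j$ has diameter at most $8m\rho+\rho\leq D$, so it is a target.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-shapes} and~\ref{thm-main}]
Theorem~\ref{thm-shapes} follows from Lemmas~\ref{lem-breaker} and~\ref{lem-maker}, since one of the two players wins $\EE$ by Lemma~\ref{lem-compact} and its proof. Together with Theorem~\ref{thm-strip}, it shows that the set in Theorem~\ref{thm-main} is r.e.-hard. This set is also r.e., because by Lemma~\ref{lem-compact} we can search for a finite box on which Maker wins.
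\end{proof}

\section{Applications}\label{sec-applications}

\subsection{The Domino Game}

A {\em Domino game} \cite{HP} on $\Z^d$ is given by a finite alphabet and a finite set of {\em patterns}, each of which is a coloring of a finite set of cells. The players take turns coloring an uncolored cell with a color of their choice. The first player wins if a translate of a pattern ever appears.

\begin{corollary}\label{cor-domino}
It is undecidable whether the first player wins a given Domino game on $\Z$. This holds for the alphabet $\{0,1\}$, and whether or not passing is allowed.
\end{corollary}

\begin{proof}
Given a family $\FF$ of shapes in $\Z$, color each shape entirely with $1$ to obtain a pattern. If Maker wins the achievement game under translations, the first player follows her strategy using color $1$, and regards all of the opponent's cells as Breaker's. If Breaker wins, the second player follows his strategy using color $0$, and regards all of the opponent's cells as Maker's. So the two games have the same winner, and Theorem~\ref{thm-main} applies.
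\end{proof}

The corollary remains true if patterns must be words without gaps. To see this, fill the gaps of each pattern in all possible ways. Once the first player has completed a shape, she can color the gaps at her leisure.

\subsection{Limits on Methods of Proof}

Wins for Maker are usually found by a search on a finite board. Wins for Breaker are usually found by cutting the board into finite blocks that he can defend separately; see, for example, \cite{Czifra}. Theorem~\ref{thm-main} limits both methods.

A {\em periodic block strategy} consists of a partition of $\Z^d$ into finite blocks and, on each block, a Maker--Breaker game that Breaker wins. These data must be invariant under $q\Z^d$ for some $q\geq 1$, and each winning set of the achievement game must contain a winning set of some block. Periodic pairing strategies are a special case.

\begin{corollary}
Fix $d$ and $\Gamma$ as in Theorem~\ref{thm-main}.
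\begin{enumerate}
\item[(a)] There is no computable function $b$ such that, whenever Maker wins the achievement game of $\FF$, she can win it inside a box of side $b(\FF)$.
\item[(b)] There is an achievement game that Breaker wins, but in which he has no periodic block strategy.
\end{enumerate}
\end{corollary}

\begin{proof}
A function as in (a) would reduce the problem to solving one finite game. For (b), note that a periodic block strategy has a finite description that can be checked by an algorithm. If every win for Breaker had one, then both the wins for Maker and the wins for Breaker would be r.e. In both cases the winner would be decidable.
\end{proof}

\section{Conclusion and Future Work}\label{sec-conclusion}

We proved that achievement games are undecidable in every dimension, and deduced that the Domino game is undecidable on the line. The computation is carried out by a sum of identical passable games, in which the alternation of turns keeps two distant places synchronized. In particular, column-wise computation of values, which succeeds for the Hex problem of \cite[Sec.~12]{Selinger}, cannot be turned into an algorithm that handles arbitrary columns and all board lengths.

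Several questions remain. Our shapes are large and disconnected, and we use very many of them. We do not know whether the problem is decidable for a single shape, for shapes with a bounded number of cells, or for finite sets of polyominoes. Nor does our proof cover the strong game, in which both players try to complete a shape first.

It would also be interesting to return to Hex. Consider a Hex board of fixed height with a periodic pattern of stones on it. Is it decidable whether Black wins for some length of the board? Hex regions with three terminals already have infinitely many values \cite{DS}, but the wiring in our construction is not planar, so our argument does not apply directly.

\end{document}
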